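\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Rigorous Bounds on the Fluctuation Pressure of a Stack of Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the universal pressure constant of $N$ membranes between walls lies between $1/24$ and $0.105$ times that of $N$ strings, for every $N$. An infinite stack thus has $0.0685<\alpha_\infty<0.1721$, which excludes Helfrich's value $3\pi^2/128$.
\end{abstract}
\maketitle

\section{Introduction}
A tensionless lipid membrane resists only bending and undulates strongly at room temperature. Confinement suppresses the undulations and costs entropy. For $N$ membranes of stiffness $\kappa$ between hard walls at a distance $L=(N+1)a$, the resulting pressure has Helfrich's form~\cite{helf}
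\begin{equation}
p_N=\frac{2N}{N+1}\,\alpha_N\frac{(k_BT)^2}{\kappa a^3},
\label{press}
\end{equation}
with universal constants $\alpha_N$. For one membrane, a six-loop resummation gives $\alpha_1=0.0821\pm0.0005$~\cite{kast}, and simulations give about $0.080$~\cite{GK,AG}. For an infinite stack the estimates scatter more. Helfrich obtained $3\pi^2/128\approx0.231$, a value used in the analysis of X-ray data~\cite{saf}. Functional renormalization gives $0.081$~\cite{david}, and simulations have given $0.074$~\cite{jk} and later $0.106$~\cite{GK} (see also Ref.~\cite{NL}). Bachmann, Kleinert, and Pelster~\cite{BKP} treated general $N$ by fitting a potential to the solvable stack of strings and using it for membranes at two loops. Their extrapolation yields $\alpha_\infty\approx0.1041$.

None of the analytic values has a controlled error, and little has been proved. Replacing the walls by a condition on the mean square displacement~\cite{helf,HLS} leads to weak lower bounds such as $\alpha_1\ge1/128$. The mathematical literature deals mostly with surfaces under tension~\cite{BEF,vel}, or with one membrane above one wall and unspecified constants~\cite{BDKS}. We know of no proven explicit upper bound on any $\alpha_N$, and of no proven explicit lower bound on $\alpha_\infty$.

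Here we turn the analogy between membranes and strings into inequalities, and prove for all $N$
\begin{equation}
\frac{\pi^2}{288}\,\frac{2N+1}{N+1}\;\le\;\alpha_N\;\le\;0.08604\,\frac{2N+1}{N+1}.
\label{main}
\end{equation}
The lower bound comes from reading one direction of the membrane plane as time and then averaging over all directions. The upper bound uses the random-field equation of Parisi and Sourlas~\cite{PS} as a trial ensemble. The tools are known and are credited where they enter. To our knowledge, the average over directions and the entropy estimate for the trial ensemble are new. The interval (\ref{main}) is wider than the spread of the modern numerical estimates, but it involves no truncation, fit, or extrapolation.

\section{Stack of Strings}
We first recall the stack of strings, in a form which suggests both proofs. Temperature and string tension are set to one.

\subsection{Free Fermions}
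The heights $z=(z_1,\dots,z_N)$ are restricted to the simplex
\begin{equation}
D=\{0<z_1<\dots<z_N<L\}.
\end{equation}
The free energy per length is $\lambda/2$, where $\lambda$ is the lowest Dirichlet eigenvalue of $-\nabla^2$ in $D$~\cite{dG,GK}. Throughout, $\nabla$ acts on $z$. The ground state is the Slater determinant
\begin{equation}
\psi(z)=\prod_\beta\sin\theta_\beta(z)\;\propto\;\det\left[\sin\frac{\pi mz_n}{L}\right],
\label{psi}
\end{equation}
where $\theta_\beta$ runs over the linear forms $\pi z_n/L$ and $\pi(z_n\pm z_m)/2L$ with $m<n$. The simplex is the set on which all $\theta_\beta$ lie in $(0,\pi)$. Adding the one-particle energies gives
\begin{equation}
\lambda=\frac{\pi^2}{L^2}\sum_{m=1}^Nm^2=\frac{2N\alpha_N^{\rm s}}{a^2},\qquad
\alpha_N^{\rm s}=\frac{\pi^2}{12}\,\frac{2N+1}{N+1}.
\label{lambda}
\end{equation}

\subsection{Variational Approach}
The value $\lambda/2$ can be approached from both sides. Shift the path $z(x)$ by $2\int^xF(z(x'))\,dx'$, with a gradient field $F$. The shift depends only on the past. Girsanov's theorem then shows that $\exp\int dx\,(\nabla\cdot F-2F^2)$ has mean one, up to a boundary factor. The free energy is therefore at least $\min_D(\nabla\cdot F-2F^2)$, which is Barta's bound~\cite{barta}. It is saturated because
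\begin{equation}
\nabla\cdot F-bF^2=\frac{\lambda}{b}\qquad\text{for}\qquad F=-\frac1b\nabla\ln\psi,\quad b>0.
\label{barta}
\end{equation}
From the other side, let $\xi$ be white noise. The Langevin equation $dz/dx+\nabla w/2=\xi$ has the stationary density $\propto e^{-w}$ and costs the entropy $\av{|\nabla w|^2}/8$ per length. For $e^{-w}=\psi^2$ this is again $\lambda/2$.

\section{Stack of Membranes}
The heights now depend on $x\in\mathbb R^2$ and carry the curvature energy $(\kappa/2)\int d^2x\,|\Delta z|^2$. We put $k_BT=\kappa=1$. As in Ref.~\cite{BKP}, we introduce an infrared mass $\mu$ which is removed at the end. Let $P_\mu$ be the centered Gaussian measure with the energy
\begin{equation}
\tfrac12\|Az\|^2,\qquad A=-\Delta+\mu^2,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm, and write $\av{\cdots}_\mu$ for its expectations. The fields are continuous, so no short-distance cutoff is needed. With the constraint imposed on a square $\Lambda_R$ of side $R$, the pressure constant is given by
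\begin{equation}
Z_{\mu,R}=P_\mu\big[z(x)\in\bar D\ \text{for all }x\in\Lambda_R\big],\qquad
\frac{N\alpha_N}{a^2}=-\lim_{\mu\to0}\lim_{R\to\infty}\frac{\ln Z_{\mu,R}}{R^2}.
\label{def}
\end{equation}
The rescaling $z(x)\to sz(x/s)$ shows that $\alpha_N$ does not depend on $a$, and differentiation with respect to $L$ gives Eq.~(\ref{press}). We do not assume that the limits exist. Our bounds hold whether they are read as upper or as lower limits, and the same applies to $N\to\infty$.

\subsection{Lower Bound}
We look for a shift of the field which depends only on a half-plane. In polar coordinates $x=(r,\theta)$, let
\begin{equation}
K_\omega(x)=\chi(\theta-\omega)\,\zeta(r).
\end{equation}
Here $\chi$ is smooth, $2\pi$-periodic, vanishes on $[\pi,2\pi]$, and has mean one. The cutoff $\zeta$ is smooth, has compact support, and equals one near $r=0$. Denoting the average over the direction $\omega$ by a bar, we have $\overline{K_\omega}=\zeta$. Given $\varepsilon>0$, Appendix~\ref{appA} provides $\chi$ and $\zeta$ such that $k^2\hat K_\omega(k)$ is bounded and, for all small $\mu$,
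\begin{equation}
\sup_k\,(k^2+\mu^2)^2\,\overline{|\hat K_\omega(k)|^2}\le96+2\varepsilon,\qquad
\int d^2x\,|A^2\zeta|\le\varepsilon .
\label{kernel}
\end{equation}
Let $F$ be a smooth vector field on $\mathbb R^N$ with compact support. Let $\Lambda'$ be the part of $\Lambda_R$ whose distance from the boundary exceeds the range of $\zeta$. The shift is
\begin{equation}
v_\omega(x)=\int_{\Lambda'}d^2x'\,K_\omega(x-x')\,F(z(x')).
\end{equation}

To compare different directions, we use the Skorokhod divergence $\delta(v)$. It is defined by $\av{\delta(v)\Phi}_\mu=\av{\partial_v\Phi}_\mu$ for smooth functionals $\Phi$, where $\partial_v$ is the derivative along $v$. It is linear in $v$ and singles out no direction in the plane. We need two standard facts (Sec.~1.3 of Ref.~\cite{nualart}). For a nonrandom test function $h$,
\begin{equation}
\delta(\Phi h)=\Phi\,(A^2h,z)-\partial_h\Phi,
\label{rule}
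\end{equation}
and for adapted integrands $\delta$ is the It\^o integral.

Fix $\omega$, and choose Cartesian coordinates $(y,t)$ such that $K_\omega$ is supported in $t\ge0$. As in half-plane prediction theory~\cite{HL}, we factorize
\begin{equation}
A^2=M^\dagger M,\qquad M=\Big(\partial_t+\sqrt{\mu^2-\partial_y^2}\Big)^2 .
\end{equation}
Both $M$ and $M^{-1}$ are causal in $t$. Thus $z=M^{-1}\xi$ is adapted to a white noise $\xi$. Convolution with $MK_\omega$ is causal and bounded on $L^2$. Hence $Mv_\omega$ is adapted, and $\|Mv_\omega\|=\|Av_\omega\|$ is bounded by a nonrandom constant. It follows that $\delta(v_\omega)$ is the It\^o integral of $Mv_\omega$ against $\xi$, and Novikov's criterion gives
\begin{equation}
\av{\exp\left[-\delta(v_\omega)-\tfrac12\|Av_\omega\|^2\right]}_\mu=1 .
\label{girs}
\end{equation}

We average Eq.~(\ref{girs}) over $\omega$ and move the average into the exponent by Jensen's inequality. The $\delta(v_\omega)$ are bounded in mean square, so the average commutes with $\delta$. The averaged shift has the smooth kernel $\zeta$. From Eq.~(\ref{rule}) and $\zeta(0)=1$ we find
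\begin{equation}
-\overline{\delta(v_\omega)}=\int_{\Lambda'}d^2x\,\big[\nabla\cdot F(z)-F(z)\cdot(A^2\zeta*z)\big].
\end{equation}
By Parseval's formula and Eq.~(\ref{kernel}), the average of $\frac12\|Av_\omega\|^2$ is at most $(48+\varepsilon)\int_{\Lambda'}F^2$. Therefore
\begin{equation}
\av{\exp\int_{\Lambda'}d^2x\,\big[\nabla\cdot F-(48+\varepsilon)F^2-F\cdot(A^2\zeta*z)\big]}_\mu\le1 .
\label{key}
\end{equation}

Now keep only the configurations counted in $Z_{\mu,R}$. For these, $|A^2\zeta*z|\le\varepsilon\max_{\bar D}|z|$ on $\Lambda'$. With a constant $C$ depending only on $F$ and $D$, this gives
\begin{equation}
-\ln Z_{\mu,R}\ge|\Lambda'|\Big[\min_{\bar D}\big(\nabla\cdot F-48F^2\big)-C\varepsilon\Big].
\end{equation}
We let $R\to\infty$, $\mu\to0$, and $\varepsilon\to0$, in this order. Near $\bar D$ we choose $F$ as in Eq.~(\ref{barta}), with $b=48$ and with the ground state of a slightly larger simplex. Shrinking that simplex to $D$, we obtain $N\alpha_N/a^2\ge\lambda/48$, that is,
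\begin{equation}
\alpha_N\ge\frac{\alpha_N^{\rm s}}{24}.
\label{lower}
\end{equation}

Equation~(\ref{key}) makes no reference to the interaction. If a smooth potential $\int d^2x\,V(z)$ is added to the energy, the same steps bound the free energy per area from below by the lowest Dirichlet eigenvalue of $-\nabla^2/48+V$. As a check, take one membrane with $V=m^2z^2/2$ and distant walls. The bound is $m/\sqrt{96}$, and the exact value is $m/8$.

\subsection{Upper Bound}
Let $w\ge0$ be a smooth convex function on $\mathbb R^N$ with bounded Hessian $w''$. The Langevin equation of the strings is replaced by
\begin{equation}
Az+F(z)=\xi,\qquad F=\frac{\nabla w}{4\pi}.
\label{spde}
\end{equation}
Parisi and Sourlas~\cite{PS} predicted the one-point distribution of this field. For our class of $w$, Albeverio, De Vecchi, and Gubinelli~\cite{ADG} proved that Eq.~(\ref{spde}) on $\mathbb R^2$ has a unique solution (in a space with exponential weight), and that $z(x)$ has at every point the density
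\begin{equation}
\rho(z)\propto\exp\big[-w(z)-2\pi\mu^2z^2\big].
\label{rho}
\end{equation}

We need the entropy cost of this ensemble. To calculate it, we work on a torus of side $\ell$ and project Eq.~(\ref{spde}) onto the modes with $|k|\le k_{\max}$ by the projector $\Pi$. Brackets without subscript refer to the trial ensemble. Define
\begin{equation}
U(x)=\frac{w''(z(x))}{4\pi}\ge0,\qquad X=A^{-1/2}UA^{-1/2},\qquad X_\Pi=\Pi X\Pi .
\end{equation}
By convexity, $z\mapsto Az+\Pi F(z)$ is a diffeomorphism of the finite-dimensional space of retained modes. The relative entropy of the law of $z$ with respect to the truncated Gaussian measure is thus
\begin{equation}
H=\av{\tfrac12\|Az\|^2-\tfrac12\|\Pi\xi\|^2+\ln\det(1+X_\Pi)}.
\end{equation}
We insert $Az=\Pi\xi-\Pi F$. Since $\partial z/\partial\xi=(A+\Pi U\Pi)^{-1}$, a Gaussian integration by parts gives $\av{(\xi,\Pi F)}=\av{\Tr X_\Pi(1+X_\Pi)^{-1}}$. Hence
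\begin{equation}
H\le\frac{\ell^2}{2}\av{F^2}+\av{\Tr g(X)},\qquad g(x)=\ln(1+x)-\frac{x}{1+x}.
\label{H}
\end{equation}
We were allowed to drop $\Pi$ because $g$ is increasing and a projection lowers the eigenvalues of $X$.

The trace is a nonlocal functional of $U$, but Appendix~\ref{appB} bounds it by one-point averages. These involve the entropy of a random positive semidefinite $N\times N$ matrix $Y$,
\begin{equation}
S(Y)=\av{\tr Y\ln Y}-\tr\av{Y}\ln\av{Y}.
\end{equation}
As $k_{\max}\to\infty$ and then $\ell\to\infty$, the one-point averages converge to those of $\rho$ (Appendix~\ref{appC}). The result is
\begin{equation}
\limsup\frac{H}{\ell^2}\le{\cal F}[w]\equiv\frac1{32\pi^2}\left[\av{|\nabla w|^2}+2\av{\nabla^2w}+\frac{125}{162}\,S(w'')\right],
\label{Fw}
\end{equation}
with all averages taken in the density (\ref{rho}).

Next we return to a fixed square, where the hard walls can be restored. Let $\ell=B(R+d)$, and place $B^2$ copies $\Lambda_i$ of $\Lambda_R$ on the torus, separated by corridors of width $d$. Let $V\ge0$ be bounded and continuous. Appendix~\ref{appC} shows that the Gaussian measure on the torus obeys
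\begin{equation}
\Big\langle\prod_ie^{-q^{-1}\int_{\Lambda_i}V(z)}\Big\rangle_{\mu,\ell}\le\av{e^{-\int_{\Lambda_R}V(z)}}_{\mu,\ell}^{B^2/q},
\label{dec}
\end{equation}
where $q$ depends only on $\mu d$ and tends to one for $d\to\infty$. By the Gibbs variational inequality, minus the logarithm of the left-hand side is at most the limit of $H+q^{-1}B^2R^2\av{V}$ for $k_{\max}\to\infty$. We multiply by $q/B^2$ and let $B\to\infty$, so that the Gaussian measure on $\Lambda_R$ converges to $P_\mu$. This yields
\begin{equation}
-\ln\av{e^{-\int_{\Lambda_R}V(z)}}_\mu\le q\,(R+d)^2\,{\cal F}[w]+R^2\av{V}.
\label{box}
\end{equation}

We now let $w$ approach $-\nu\ln\psi$ in $D$ and $+\infty$ outside, with an exponent $\nu>2$. Appendix~\ref{appC} gives such a sequence along which ${\cal F}[w]$ converges. For $V=\min\{j,\,j\,{\rm dist}(z,D)\}$ the last term of Eq.~(\ref{box}) disappears in this limit. The left-hand side then tends to $-\ln Z_{\mu,R}$ as $j\to\infty$. Taking $R\to\infty$, $d\to\infty$, and $\mu\to0$, we arrive at
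\begin{equation}
\frac{N\alpha_N}{a^2}\le{\cal F}[-\nu\ln\psi],\qquad\rho\propto\psi^\nu\ \text{on }D.
\label{upper0}
\end{equation}

\subsection{Pressure Constants}
It remains to evaluate Eq.~(\ref{upper0}). Multiplying $-\nabla^2\psi=\lambda\psi$ by $\psi^{\nu-1}$ and integrating gives $\av{|\nabla\ln\psi|^2}=\lambda/(\nu-1)$, and therefore
\begin{equation}
\av{|\nabla w|^2}=\av{\nabla^2w}=\frac{\nu^2}{\nu-1}\,\lambda .
\label{fisher}
\end{equation}
By Eq.~(\ref{psi}) and the partial fraction expansion of $1/\sin^2\theta$, the Hessian is a sum of matrices of rank one,
\begin{equation}
w''=\nu\sum_\beta\sum_{m\in\mathbb Z}\frac{\nabla\theta_\beta\,\nabla\theta_\beta^T}{s_{\beta m}^2},\qquad s_{\beta m}=|\theta_\beta+m\pi| .
\label{hess}
\end{equation}
The functional $S(Y)$ is the average of the matrix relative entropy $\tr Y(\ln Y-\ln\av Y)$. The latter is jointly convex~\cite{lind} and homogeneous of degree one, so $S$ is subadditive. Each term of Eq.~(\ref{hess}) then contributes at most $\nu|\nabla\theta_\beta|^2S(s_{\beta m}^{-2})$.

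Consider one variable $s=s_{\beta m}$. It is affine and positive on $D$. The function $\psi/s$ is log-concave, because $(\ln\sin\theta_\beta-\ln s)''=s^{-2}-\sin^{-2}\theta_\beta\le0$. By Pr\'ekopa's theorem~\cite{prek}, $s$ has a density $s^\nu u(s)$ with a log-concave $u$.

We compare $u$ with an exponential, as in the classical moment inequalities for such densities~\cite{borell}. Choose $u_0=c_0e^{-c_1s}$ such that $u$ and $u_0$ have the same moments of orders $\nu-2$ and $\nu$. The set $\{u>u_0\}$ is an interval. Unless $u=u_0$, the two moment conditions force two sign changes, so $u-u_0$ has the signs $-,+,-$. The function $-\ln s^2$ is convex in $s^2$. After subtracting its chord between the two crossing points, it has the signs $+,-,+$. Consequently
\begin{equation}
\int_0^\infty ds\,s^{\nu-2}\,(-\ln s^2)\,(u-u_0)\le0 .
\end{equation}
Thus $S(s^{-2})/\av{s^{-2}}$ is largest for the exponential, where it equals
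\begin{equation}
\eta(\nu)=\ln[\nu(\nu-1)]-2\Psi(\nu-1),
\end{equation}
with the digamma function $\Psi$. Summing over $\beta$ and $m$ gives $S(w'')\le\eta(\nu)\av{\nabla^2w}$, for every $N$.

We choose $\nu=5/2$, for which $\eta=\ln60+2\gamma-4=1.2487\ldots<5/4$, with Euler's constant $\gamma$. Equations~(\ref{lambda}), (\ref{Fw}), (\ref{upper0}), and (\ref{fisher}) now give
\begin{equation}
\alpha_N\le\frac{25}{96\pi^2}\left(3+\frac{625}{648}\right)\alpha_N^{\rm s}<0.08604\,\frac{2N+1}{N+1}.
\label{upper}
\end{equation}
Together with Eq.~(\ref{lower}), this proves Eq.~(\ref{main}).

For one membrane, $S$ can be found exactly. Here $w''\propto1/\sin^2\theta$ and $\av{1/\sin^2\theta}=5/3$. The mean of $-\ln\sin^2\theta$ with the weight $\sin^{1/2}\theta$ is $\Psi(5/4)-\Psi(3/4)=4-\pi$. Hence
\begin{equation}
\frac{\pi^2}{192}\le\alpha_1\le\frac{25}{768}\left[3+\frac{125}{162}\left(4-\pi-\ln\frac53\right)\right]<0.1064 .
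\label{one}
\end{equation}

Table~\ref{tab} compares the bounds with earlier estimates. The two-loop values and the simulations lie inside the intervals. Helfrich's value for the infinite stack exceeds the upper bound by a third. An experiment that supports this value therefore needs an ingredient beyond harmonic bending energy and hard-core repulsion.

\section{Summary}
We have enclosed the pressure constant of any stack of membranes between two fixed multiples of the free-fermion constant of the corresponding stack of strings. The comparison with strings, which served as an approximation in Ref.~\cite{BKP}, thereby becomes a pair of inequalities uniform in $N$. The lower bound extends to arbitrary smooth local interactions.

The exact constants remain unknown. The harmonic example shows that, for general potentials, the number $48$ in the lower bound cannot be reduced below $32$. If $32$ were admissible, one would have $\alpha_N\ge\alpha_N^{\rm s}/16$, which is within a few percent of the numerical values. We have not proved this.

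\appendix
\section{Evaluation of the Half-Plane Kernel}
\label{appA}
The parabola $12\,\theta(\pi-\theta)/\pi^2$ on $(0,\pi)$, continued by zero, has mean one on the circle and satisfies $2\pi\int\chi'^2d\theta=96$. Approximating it in $H_0^1(0,\pi)$, we obtain a smooth $\chi=\sum_n\chi_ne^{in\theta}$ of mean one with
\begin{equation}
4\pi^2\sum_nn^2|\chi_n|^2<96+\varepsilon .
\label{parab}
\end{equation}
Let $\zeta(r)=\zeta_0(\tau\ln r)$, where $\zeta_0$ decreases smoothly from one on $(-\infty,0]$ to zero on $[1,\infty)$, and $\tau$ is small. Differentiation shows that $\int|\Delta\zeta|=O(\tau)$ and $\int|\Delta^2\zeta|=O(\tau^2)$. Moreover,
\begin{equation}
|\zeta(t/k)-\zeta(1/k)|\le C\tau|\ln t| .
\label{slow}
\end{equation}
The gradients of $\chi$ and $\zeta$ are orthogonal, and $K_0$ has no radial derivative near the origin. In the sense of distributions we thus have
\begin{equation}
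\Delta K_0={\rm p.v.}\,\frac{\chi''(\theta)\,\zeta(r)}{r^2}+\chi\,\Delta\zeta ,
\end{equation}
without a contact term. The Fourier transform at the wave vector with polar coordinates $(k,\vartheta)$ reads
\begin{equation}
k^2\hat K_0=2\pi\sum_{n\ne0}n^2(-i)^{|n|}\chi_ne^{in\vartheta}\int_0^\infty\frac{dt}{t}\,\zeta(t/k)J_{|n|}(t)+O(\tau).
\end{equation}
For $n\ge1$, the Bessel functions satisfy $\int_0^\infty J_n(t)\,dt/t=1/n$ and $|J_n(t)|\le\min(t,t^{-1/3})$~\cite{landau}. By Eq.~(\ref{slow}), the integral equals $\zeta(1/k)/|n|+O(\tau)$, uniformly in $n$ and $k$. Since $\sum n^2|\chi_n|$ is finite,
\begin{equation}
k^2\hat K_0=2\pi\,\zeta(1/k)\sum_n|n|(-i)^{|n|}\chi_ne^{in\vartheta}+O(\tau).
\end{equation}
This is bounded. Averaging over $\omega$ is the same as averaging over $\vartheta$, so Eq.~(\ref{parab}) bounds the mean square by $96+\varepsilon+O(\tau)$. We now fix a small $\tau$. Then $\mu^2\hat K_\omega\to0$ uniformly and $A^2\zeta\to\Delta^2\zeta$ in $L^1$ for $\mu\to0$, which proves Eq.~(\ref{kernel}).

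\section{Estimate of the Trace}
\label{appB}
The function $g$ in Eq.~(\ref{H}) is neither convex nor concave. We write
\begin{equation}
g(x)=c\,h(4x)-\tilde h(x),\qquad h(x)=x-\ln(1+x),\qquad c=\frac{125}{1296}.
\end{equation}
The remainder vanishes at $x=0$ together with its derivative. It is convex for $x\ge0$, because
\begin{equation}
\tilde h''(x)=\frac{125}{81(1+4x)^2}-\frac{1-x}{(1+x)^3}=\frac{(7x-2)^2(29x+11)}{81(1+4x)^2(1+x)^3}.
\end{equation}
The two parts are bounded by the inequalities of Peierls and of Golden and Thompson~\cite{simon}. Put $u_k=k^2+\mu^2$.

For $\tilde h$, use the basis of plane waves times eigenvectors of $\av U$. By translation invariance, the mean diagonal elements of $X$ are the eigenvalues of $\av U/u_k$. The inequalities of Peierls and Jensen give
\begin{equation}
\langle\Tr\tilde h(X)\rangle\ge\sum_k\tr\tilde h(\av U/u_k).
\end{equation}

For $h$, use the representation
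\begin{equation}
\Tr h(X)=\int_0^\infty\frac{dt}{t}\,\Tr\left[e^{-t(A+U)}-e^{-tA}+tUe^{-tA}\right].
\end{equation}
To check it, replace $U$ by $sU$. Both sides vanish at $s=0$ and have the derivative $\Tr U[A^{-1}-(A+sU)^{-1}]$. Now insert $\Tr e^{-t(A+U)}\le\Tr e^{-tA}e^{-tU}$, and apply the result to $4U$. This gives
\begin{equation}
\av{\Tr h(4X)}\le\sum_k\av{\tr h(4U/u_k)}.
\end{equation}

Combining the two estimates, we find
\begin{equation}
\av{\Tr g(X)}\le\sum_k\tr\Big\{g\big(\av U/u_k\big)+c\big[\ln(u_k+4\av U)-\av{\ln(u_k+4U)}\big]\Big\}.
\end{equation}
The terms are nonnegative and uniformly $O(u_k^{-2})$. For $\ell\to\infty$, the sum $\ell^{-2}\sum_k$ becomes $(4\pi)^{-1}\int_{\mu^2}^\infty du$, and extending the integral to $u=0$ only increases it. The elementary integrals
\begin{equation}
\int_0^\infty du\,g(y/u)=y,\qquad
\int_0^\infty du\,\tr\big[\ln(u+\av Y)-\av{\ln(u+Y)}\big]=S(Y)
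\end{equation}
then bound the trace per area by $[\tr\av U+4cS(U)]/4\pi$. With $U=w''/4\pi$ and $F=\nabla w/4\pi$, Eq.~(\ref{H}) becomes Eq.~(\ref{Fw}).

\section{Removal of the Cutoffs}
\label{appC}
{\it Mode cutoff.} Let $z$ solve Eq.~(\ref{spde}) on the torus, let $z_\Pi$ solve the projected equation, and put $e=z_\Pi-\Pi z$. Subtract the equations and take the scalar product with $e$. Since $F$ is monotone and Lipschitz,
\begin{equation}
\mu^2\|e\|^2\le\big(e,F(z)-F(\Pi z)\big)\le C\|e\|\,\|z-\Pi z\| .
\end{equation}
By translation invariance, $z_\Pi(x)\to z(x)$ in mean square at each point.

{\it Infinite torus.} Let $\xi_\ell$ be the periodic continuation of $\xi$ from the square of side $\ell$ around the origin. Let $z_\ell$ and $z$ be the solutions for $\xi_\ell$ and $\xi$. The variance of $e_0=A^{-1}(\xi_\ell-\xi)$ is uniformly bounded and tends to zero at each point. The remainder $e_1=z_\ell-z-e_0$ satisfies $(A+\tilde U)e_1=-\tilde Ue_0$, where $0\le\tilde U\le C$ is an average of Hessians. Kato's inequality gives $A|e_1|\le C|e_0|$, and hence $|e_1|\le CA^{-1}|e_0|$. Thus $z_\ell(0)\to z(0)$ in mean square. Since $F$ is Lipschitz and $w''$ is bounded and continuous, all one-point averages used above converge.

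{\it Decoupling.} Chen, Dafnis, and Paouris~\cite{CDP} proved the following form of the Brascamp--Lieb inequality. Suppose that centered, jointly Gaussian vectors $z_i$ have a covariance matrix bounded by $q$ times its block-diagonal part. Then $\av{\prod f_i(z_i)}\le\prod\av{f_i(z_i)^q}^{1/q}$ for all $f_i\ge0$.

To verify the hypothesis, take functions $0\le\phi_i\le1$ with disjoint supports which equal one on $\Lambda_i$. Their first and second derivatives can be bounded by $C/d$ and $C/d^2$. The product rule gives
\begin{equation}
\sum_i\|A(\phi_ih)\|^2\le q\|Ah\|^2,\qquad\sqrt q=1+\frac{C}{\mu d}+\frac{C}{(\mu d)^2}.
\end{equation}
Let $m_i$ be a linear combination of field values in $\Lambda_i$, with variance $\sigma_i^2$. The standard deviation of $\sum m_i$ is the supremum of $\sum m_i(h)$ over $\|Ah\|=1$. It is at most $(q\sum\sigma_i^2)^{1/2}$, since
\begin{equation}
\sum_im_i(h)=\sum_im_i(\phi_ih)\le\sum_i\sigma_i\|A(\phi_ih)\| .
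\end{equation}
This is the required covariance bound. Approximating the integrals by Riemann sums gives Eq.~(\ref{dec}).

{\it Hard walls.} Take $w=\nu\sum_\beta G_m(\theta_\beta)$, where
\begin{equation}
G_m''=\frac{m\,e^{2G_m}}{m+e^{2G_m}},\qquad G_m(\pi/2)=G_m'(\pi/2)=0 .
\end{equation}
The function $G_m$ is smooth, nonnegative, and convex, with $G_m''\le\min(m,e^{2G_m})$ and $G_m'^2\le e^{2G_m}$. For $m\to\infty$ it converges with its derivatives to $-\ln\sin\theta$ on $(0,\pi)$, and it diverges elsewhere. Apart from the Gaussian factor in Eq.~(\ref{rho}), all integrands in ${\cal F}[w]$ are bounded by $C(1+w)e^{-(1-2/\nu)w}$. For $\nu>2$ this is bounded uniformly in $m$ and tends to zero outside $D$. Dominated convergence then gives the limit $m\to\infty$, and afterwards the limit $\mu\to0$.

\begin{table}[h]
\caption{\label{tab}Bounds from Eqs.~(\ref{main}) and (\ref{one}), rounded outwards, and earlier estimates of $\alpha_N$. The last two-loop entry is an extrapolation.}
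\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & lower bound & upper bound & two loops~\cite{BKP} & Monte Carlo~\cite{GK}\\ \hline
1 & 0.0514 & 0.1064 & 0.0771 & $0.0798\pm0.0003$\\
2 & 0.0571 & 0.1434 & 0.0867 & \\
3 & 0.0599 & 0.1506 & 0.0913 & $0.093\pm0.004$\\
5 & 0.0628 & 0.1578 & 0.0959 & 0.0966\\
$\infty$ & 0.0685 & 0.1721 & 0.1041 & 0.106\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
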